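\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\br{\mathbb{S}}
\def\bp{\mathbb{P}}
\def\one{\mathbf{1}}
\def\ee{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Entrywise maps of rank-constrained matrices]{Entrywise maps of
rank-constrained matrices,\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

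\begin{abstract}
Guillot, Khare, and Rajaratnam [Trans.~Amer.~Math.~Soc.~369, 2017]
determined the $C^k$ functions whose entrywise action takes $n\times n$
positive semidefinite matrices of rank at most $l$ to matrices of rank at
most $k$, for $l\geq2$ and $k\leq n-2$. We solve this problem for
arbitrary functions, measurable or not, and for every $k<n$. Apart from
three explicit exceptional families, the solutions are polynomials in the
entries of a ring homomorphism from $\R$ to a matrix algebra. They are
necessarily ordinary polynomials precisely when $k<2l$. We also determine
all functions for which the image is in addition positive semidefinite,
for every $1\leq l\leq n$ and $0\leq k<n$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

By theorems of Schoenberg \cite{Schoenberg} and Rudin \cite{Rudin}, a
function that preserves positive semidefiniteness entrywise in every
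dimension is a power series with nonnegative coefficients. The problem in
a single dimension has been studied by Horn \cite{Horn}, by Belton,
Guillot, Khare, and Putinar \cite{BGKP}, and by Khare and Tao \cite{KT},
among others. For matrices with positive entries it was recently solved
by Bouthat and Guillot \cite{BG}.

Guillot, Khare, and Rajaratnam \cite{GKR} asked what happens when the
ranks are constrained as well. Let $2\leq l\leq n$ and $k\leq n-2$, and
let $f$ be a $C^k$ function on $[0,R)$ or $(-R,R)$. Their main result
\cite[Theorem B]{GKR} says that $f$ takes $n\times n$ positive
semidefinite matrices of rank at most $l$ to matrices of rank at most $k$
if and only if
\begin{equation}\label{Ebinom}
f(x)=\sum_{t=1}^r a_tx^{i_t},\qquad
\sum_{t=1}^r\binom{i_t+l-1}{l-1}\leq k,
\end{equation}
with distinct integers $i_t\geq0$.

Our aim is to remove both the regularity hypothesis and the restriction
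$k\leq n-2$. Each removal brings new solutions. The value $k=n-1$ is the
most delicate one. Only a single determinant is then known to vanish, and
this does not by itself bound the rank on larger matrices.\medskip

\noindent\textit{Notation.}
Throughout, $0<R\leq\infty$, and $I$ is one of the intervals $(0,R)$,
$[0,R)$, $(-R,R)$. As in \cite{GKR}, $\br_n^k$ is the set of real
symmetric $n\times n$ matrices of rank at most $k$, and $\bp_n^k$ is the
subset of positive semidefinite ones. Those with entries in $I$ form
$\bp_n^k(I)$. We write $f[A]:=(f(a_{ij}))$, and $f[-]$ for the resulting
map. The all-ones matrix is $\one$, the entrywise product is $\circ$, and
$G(x_1,\dots,x_n)$ is the Gram matrix of the vectors $x_i$. The indicator
function of $\{0\}$ is $\delta_0$. The rank of a kernel is the supremum
of the ranks of its finite submatrices.

\begin{definition}\label{Dtwisted}
A function $g:\R\to\R$ is a \emph{twisted polynomial} if
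$g=P\circ\varphi$, where $\varphi:\R\to M_N(\R)$ is a unital ring
homomorphism, not necessarily continuous, and $P$ is a real polynomial in
the matrix entries. We denote by $\rho_l(g)$ the rank of the kernel
$g(\ip xy)$ on $\R^l$.
\end{definition}

The number $\rho_l(g)$ is finite and is found by linear algebra. Let
$\mathcal A$ be the real span of $\varphi(\R)$. This is a commutative
algebra, in which the $\Q$-subspace $\varphi(\R)$ is dense. Hence
$\rho_l(g)$ is the rank of the coefficient matrix of the polynomial
\begin{equation}\label{Ecoeff}
P(a_1b_1+\dots+a_lb_l),\qquad a,b\in\mathcal A^l,
\end{equation}
whose rows and columns are indexed by monomials in $a$ and in $b$. For an
ordinary polynomial $g(x)=\sum_ta_tx^{i_t}$ with all $a_t\neq0$,
\begin{equation}\label{Emulti}
g(\ip xy)=\sum_t\sum_{|\mathbf m|=i_t}a_t\binom{i_t}{\mathbf m}
x^{\mathbf m}y^{\mathbf m},
\end{equation}
so $\rho_l(g)$ is the sum of binomial coefficients in \eqref{Ebinom}.

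\begin{remark}\label{Rder}
The field $\R$ has nonzero derivations, that is, additive maps $D$ with
$D(st)=sD(t)+tD(s)$; see \cite[Chapter 14]{Kuczma}. Such a map is a
twisted polynomial, with $\varphi(t)=\left(\begin{smallmatrix}t&D(t)\\
0&t\end{smallmatrix}\right)$. It vanishes on $\Q$, so it is not an
ordinary polynomial. Since $D[XX^T]=D[X]X^T+XD[X]^T$, we have
$\rho_l(D)\leq2l$. Thus \eqref{Ebinom} cannot be the full answer for
arbitrary functions.
\end{remark}

We have three main results. The first concerns matrices of rank one. A
\emph{dilate} of $F:(0,\infty)\to\R$ is a function
$D_\lambda F:=F(\lambda\,\cdot)$ with $\lambda>0$.

\begin{utheorem}[Rank $1$, arbitrary functions]\label{TA}
Let $n\geq2$, $0\leq k<n$, and $f:I\to\R$.
\begin{enumerate}
\item Suppose $I=(0,R)$. Then $f[-]:\bp_n^1(I)\to\br_n^k$ if and only if
$f$ extends to a function on $(0,\infty)$ whose dilates span a space of
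dimension at most $k$.
\item Suppose $(n,k,I)\neq(2,1,(-R,R))$. Then
$f[-]:\bp_n^1(I)\to\bp_n^k$ if and only if $f=\sum_{i=1}^kc_i\chi_i$ on
$I$, where $c_i\geq0$ and the $\chi_i:\R\to\R$ are multiplicative. In the
excluded case, the condition is that $f$ has this form on $[0,R)$ and
$|f(-t)|=f(t)$ for $0<t<R$.
\end{enumerate}
\end{utheorem}

The second result is our main theorem.

\begin{utheorem}[Higher rank, arbitrary functions]\label{TB}
Let $2\leq l\leq n$, $0\leq k<n$, and $f:I\to\R$. Then
$f[-]:\bp_n^l(I)\to\br_n^k$ if and only if one of the following holds.
\begin{enumerate}
\item $f$ is the restriction of a twisted polynomial $g$ with
$\rho_l(g)\leq k$.
\item $I=[0,R)$, $l=2$, and $f=g+d\,\delta_0$, where $d\neq0$ and $g$ is
a twisted polynomial with $\rho_2(g+d)+3\leq k$.
\item $I=(-R,R)$, $R<\infty$, $n$ is odd, $k=n-1$, and $f$ vanishes on
$(-R\cos(\pi/n),R)$.
\item $I=(-R,R)$, $n=2$, $k=1$, $f$ is constant on $[0,R)$, and $|f|$ is
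constant on $I$.
\end{enumerate}
\end{utheorem}

For $n=3$, functions vanishing on $[-R/2,R)$ were exhibited as
counterexamples in \cite[Remark 5.13]{GKR}. Case (3) gives the exact
extent of this phenomenon in every dimension. Our third result says when
only ordinary polynomials occur.

\begin{utheorem}[Higher rank, regularity and positivity]\label{TC}
Let $2\leq l\leq n$, $0\leq k<n$, and $f:I\to\R$.
\begin{enumerate}
\item In cases (1) and (2) of Theorem \ref{TB}, $g$ is an ordinary
polynomial if $k<2l$. The same holds for every $k$ if $f$ is bounded on
some subset of $(0,R)$ of positive Lebesgue measure, in particular if $f$
is measurable. If $k\geq2l$, then case (1) contains nonmeasurable
functions.
\item We have $f[-]:\bp_n^l(I)\to\bp_n^k$ if and only if either
\eqref{Ebinom} holds with all $a_t>0$, or case (4) of Theorem \ref{TB}
holds with $f(0)>0$.
\end{enumerate}
\end{utheorem}

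\begin{remark}
Empty sums are allowed above. Theorems \ref{TA}(2) and \ref{TC}(2)
together describe all entrywise maps $\bp_n^l(I)\to\bp_n^k$ with $k<n$.
We do not treat positivity when $k=n$, nor maps $\bp_n^1(I)\to\br_n^k$
when $0\in I$.
\end{remark}

Section \ref{Sprelim} discusses earlier work and collects some tools.
Theorem \ref{TA} is proved in Section \ref{Sone}. Section \ref{Stwo}
determines $f$ on $(0,R)$ when $l\geq2$. Section \ref{Shigher} deals with
the rest of $I$ and proves Theorem \ref{TB}. Theorem \ref{TC} is deduced
in Section \ref{Spos}.

\section{Earlier results and algebraic tools}\label{Sprelim}

Several relaxations of the $C^k$ hypothesis appear already in \cite{GKR}.
It is dropped there for positivity preservers on $[0,R)$ when
$k\leq n-3$. It is dropped or weakened to continuity for most $k<2l$,
including some cases with $k=n-1$
\cite[Theorems 5.7, 5.8, and 5.14]{GKR}. Positivity preservers on $(0,R)$
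are now known to be of class $C^{2n-4}$ \cite{BG}. Theorem \ref{TB} shows
that a rank bound alone has no such smoothing effect.

Atzmon and Pinkus \cite{AP} had earlier studied rank bounds for
rectangular matrices of all sizes at once. They too pass from rank one to
higher rank, and they too find polynomials. Alman et al.\ \cite{Alman}
reach a polynomial conclusion for analytic functions that send all
$n\times n$ matrices of rank at most $\lceil\log_2n\rceil+1$ to singular
matrices. By Remark \ref{Rder}, conclusions of this kind depend on a
regularity hypothesis.

Our substitute for regularity is the absence of zero divisors in certain
algebras of functions. It is used through the following identity.

\begin{lemma}\label{Lschur}
Let $K$ be a real symmetric kernel on a set $X$ whose principal minors of
order $r+1$ all vanish. Suppose $M=(K(x_i,x_j))_{i,j=1}^r$ is invertible,
and put
\[
w(y):=M^{-1}(K(x_i,y))_{i=1}^r,\qquad K'(y,z):=K(y,z)-w(y)^TMw(z).
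\]
Then for all $y,z\in X$ and all $i$, we have $K'(y,y)=0$ and
\begin{equation}\label{Ealt}
K'(y,z)\bigl((M^{-1})_{ii}K'(y,z)+2w_i(y)w_i(z)\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
The principal minor on $x_1,\dots,x_r,y$ equals $K'(y,y)\det M$, so
$K'(y,y)=0$. Suppose $\kappa:=K'(y,z)\neq0$, and let $N$ be the principal
submatrix on $x_1,\dots,x_r,y,z$. The Schur complement of $M$ in $N$ is
$\left(\begin{smallmatrix}0&\kappa\\ \kappa&0\end{smallmatrix}\right)$.
Hence $N$ is invertible, and
$(N^{-1})_{ii}=(M^{-1})_{ii}+2w_i(y)w_i(z)/\kappa$. This entry vanishes
by Cramer's rule.
\end{proof}

\begin{lemma}\label{Lminor}
Let $K$ be a real symmetric kernel on $X$ whose diagonal is not
identically zero. Suppose the functions $K(\cdot,z)$ lie in a real
algebra of functions on $X$ without zero divisors. If all principal
minors of order $s$ vanish, then $\rk K<s$.
\end{lemma}

\begin{proof}
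We may take $s=r+1$ minimal. Then $r\geq1$, and Lemma \ref{Lschur}
applies. Fix $z$ and take $i=1$. One of the two factors in \eqref{Ealt}
vanishes for all $y$. If it is the second, then $y=x_1$ gives $w_1(z)=0$.
Thus $K'(y,z)w_1(z)=0$ for all $y,z$. Now fix $y$. Since $w_1(x_1)=1$, we
get $K'(y,\cdot)=0$. Therefore $\rk K=r$.
\end{proof}

Call a function $F$ on a finite-dimensional real affine space
\emph{$\Q$-polynomial} if $q\mapsto F(x+q(y-x))$ is a polynomial on $\Q$
for all $x,y$. The map $\varphi$ in Definition \ref{Dtwisted} is
$\Q$-linear. So if $g$ is a twisted polynomial, then $g$ and
$(x,y)\mapsto g(\ip xy)$ are $\Q$-polynomial.

\begin{lemma}\label{Lqpoly}\hfill
\begin{enumerate}
\item The $\Q$-polynomial functions form an algebra without zero
divisors. Such a function is zero if it vanishes on a nonempty open set.
\item Let $g$ be a twisted polynomial and $1\leq s\leq\rho_l(g)$. Every
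nonempty open subset of $\R^l$ contains vectors $x_1,\dots,x_s$ for which
$g[G(x_1,\dots,x_s)]$ is nonsingular.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F_1(x)F_2(y)\neq0$, then $F_1F_2$ is a nonzero polynomial on the
rational line through $x$ and $y$. If $F$ vanishes near $x$, then it
vanishes on every rational line through $x$. This proves (1). In (2) we
have $g\neq0$, so $g(\ip xx)\not\equiv0$ by (1). Lemma \ref{Lminor} shows
that $\det g[G(x_1,\dots,x_s)]\not\equiv0$, and (1) completes the proof.
\end{proof}

Next, let $\Gamma$ be $\Q$ or $\R$, and write $\tau_sh:=h(s+\cdot)$. We
call $h:\Gamma\to\R$ an \emph{exponential polynomial} if its translates
span a finite-dimensional space. No continuity is assumed. The following
facts are standard, and we include the short proofs.

\begin{lemma}\label{Lexp}\hfill
\begin{enumerate}
\item An exponential polynomial that vanishes on a nonempty open interval
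of $\Gamma$ is zero.
\item The exponential polynomials form an algebra without zero divisors.
\item Let $-\infty\leq b<\infty$ and $h:\Gamma\cap(b,\infty)\to\R$. If
the functions $\tau_sh$ with $0\leq s\in\Gamma$ span a finite-dimensional
space, then $h$ extends to an exponential polynomial on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the translates of $h$ span a space of dimension $d$. By the
Cayley--Hamilton theorem, $h$ satisfies a reversible linear recurrence of
order $d$ along each arithmetic progression. Every point lies on a
progression with $d$ consecutive terms in the given interval.

(2) Closure under sums and products is clear. Let $W$ be a
finite-dimensional translation invariant space containing $h_1,h_2$, and
let $H$ be the Zariski closure of $\{\tau_s\}$ in $GL(W\otimes\C)$. The
divisible group $\Gamma$ has no proper subgroup of finite index, so $H$
is connected and hence irreducible. Each $h_i(s)=(\tau_sh_i)(0)$ is given
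by a regular function on $H$. Thus $h_1h_2=0$ forces $h_1=0$ or $h_2=0$.

(3) Let $W$ be the span and $d$ its dimension. Suppose $\tau_sv=0$ with
$v\in W$ and $s>0$. For every $N$ we have $\tau_{s/N}^Nv=0$, and hence
$\tau_{s/N}^dv=0$. Letting $N\to\infty$ gives $v=0$. So the operators
$\tau_s$ are invertible on $W$, and they extend to a representation of
$\Gamma$. For fixed $s_0>b$ in $\Gamma$, the function
$s\mapsto(\tau_{s-s_0}h)(s_0)$ is the required extension.
\end{proof}

We call $F:(0,\infty)\to\R$ \emph{dilation-finite} if $F(e^{-s})$ is an
exponential polynomial on $\R$. The span of the dilates of such an $F$ is
already spanned by the $D_\lambda F$ with $\lambda$ in any given open
interval. Indeed, a linear functional that annihilates these annihilates
all dilates, by Lemma \ref{Lexp}(1).

\section{Rank constraints without regularity I:\\ Matrices of rank
$1$}\label{Sone}

\subsection{Vanishing Hankel determinants}

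After a logarithmic change of variable, the equation $\det f[uu^T]=0$
contains the functional equation of Popoviciu and Ionescu. The continuous
solutions of the latter are exponential polynomials; see \cite{Almira}.
We need a result for arbitrary functions. We start with a form of
Kronecker's classical criterion.

\begin{lemma}\label{Lkron}
For a real sequence $(a_j)_{j\geq0}$, put
$H_p^{(j)}:=\det(a_{j+\alpha+\beta})_{\alpha,\beta=0}^{p-1}$ and
$H_0^{(j)}:=1$. If $H_n^{(j)}=0$ for all $j$, then the matrix
$(a_{i+j})_{i\geq n-1,\,j\geq0}$ has rank less than $n$.
\end{lemma}

\begin{proof}
Let $p\geq1$ be least such that $H_p^{(j)}=0$ for all $j\geq n-p$. The
case $p=1$ is trivial. Otherwise the Desnanot--Jacobi identity gives
\[
H_{p-1}^{(j)}H_{p-1}^{(j+2)}=\bigl(H_{p-1}^{(j+1)}\bigr)^2
\qquad(j\geq n-p).
\]
By minimality, $H_{p-1}^{(j)}\neq0$ for some $j>n-p$, and hence for all
$j\geq n-p$. Consider the vectors $(a_j,\dots,a_{j+p-1})$ with
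$j\geq n-p$. Any $p-1$ consecutive ones are independent, and any $p$
consecutive ones are dependent. So they span a hyperplane. Its normal has
nonzero last coordinate because $H_{p-1}^{(n-p)}\neq0$. Thus
$(a_j)_{j\geq n-p}$ satisfies a linear recurrence of order $p-1$.
\end{proof}

\begin{proposition}\label{Phankel}
Let $n\geq1$ and $f:(0,R)\to\R$. If $\det f[uu^T]=0$ for all
$u\in(0,\sqrt R)^n$, then $f$ extends uniquely to a dilation-finite
function.
\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{Lexp}(1). Put $b:=-\log R$ and
$h(s):=f(e^{-s})$, so that
\begin{equation}\label{Ehankel}
\det(h(s_i+s_j))_{i,j=1}^n=0\qquad(s_1,\dots,s_n>b/2).
\end{equation}
Take $n$ minimal. If $n=1$ then $h=0$, so assume $n\geq2$.\medskip

\noindent\textit{Step 1: Rational lines.}
Fix $x>b$ and $\eta>0$. We claim that $q\mapsto h(x+q\eta)$ extends to an
exponential polynomial on $\Q$. Take finitely many rationals $q_i$ in its
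domain and finitely many rationals $q_j'\geq0$. Choose a common
denominator $N$ so large that $q_0:=\min_iq_i-(n-1)/N$ is also in the
domain. By \eqref{Ehankel}, Lemma \ref{Lkron} applies to
$a_j:=h(x+(q_0+j/N)\eta)$. So the matrix $(h(x+(q_i+q_j')\eta))$ has rank
less than $n$. Lemma \ref{Lexp}(3) now gives the claim.\medskip

\noindent\textit{Step 2: Small translates.}
By minimality, there are $s_1,\dots,s_{n-1}>b/2$ such that
$M(\eta):=(h(s_i+s_j-\eta))$ is nonsingular at $\eta=0$. Fix
$\varepsilon>0$ with $2s_i-\varepsilon>b$ for all $i$, and let $v(x)$ be
the vector with entries $v_i(x):=h(s_i+x/2)$. Applying \eqref{Ehankel} to
the points $s_i-\eta/2$ and $(x+\eta)/2$ gives
\[
\det M(\eta)\cdot h(x+\eta)=v(x)^T\operatorname{adj}(M(\eta))\,v(x)
\qquad(x>b,\ 0\leq\eta<\varepsilon).
\]
Let $W$ be the span of the functions $v_iv_j$ on $(b,\infty)$. Let
$\Lambda$ be any finite linear combination of point evaluations that
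annihilates $W$. For fixed $\eta\in(0,\varepsilon)$,
\[
\det M(q\eta)\cdot\Lambda(\tau_{q\eta}h)=0\qquad(q\in\Q\cap[0,1]).
\]
By Step 1, both factors extend to exponential polynomials on $\Q$. The
first is nonzero at $q=0$, so the second vanishes identically by Lemma
\ref{Lexp}. A finite-dimensional space of functions is the common kernel
of the functionals $\Lambda$ of this kind that annihilate it. Hence
$\tau_\eta h\in W$ for $0\leq\eta<\varepsilon$.\medskip

\noindent\textit{Step 3: All translates.}
Let $d:=\dim W$ and $s>0$, and choose $N$ with $ds/N<\varepsilon$. The
functions $\tau_{s/N}^jh$ with $0\leq j\leq d$ lie in $W$, so they are
dependent. Their span is therefore invariant under $\tau_{s/N}$, and it
contains $\tau_sh$. Thus $\tau_sh\in W$, and Lemma \ref{Lexp}(3) applies.
\end{proof}

\subsection{Proof of Theorem \ref{TA}}

The configurations that we must exclude in part (2) are, after
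normalization, the pseudo-spherical sets of distance geometry
\cite{Blumenthal}. Our argument is in the spirit of that theory.

\begin{proof}[Proof of Theorem \ref{TA}]
The conditions are clearly sufficient, since
$\chi[uu^T]=\chi[u]\chi[u]^T$ for multiplicative $\chi$. For necessity,
let $X$ be $(0,\sqrt R)$, $[0,\sqrt R)$, or $(-\sqrt R,\sqrt R)$,
according to $I$. Put $K(u,v):=f(uv)$ on $X$. By Proposition
\ref{Phankel}, $f$ agrees on $(0,R)$ with a dilation-finite function
$F$.\medskip

\noindent\textit{Proof of (1).}
We may assume $f\neq0$. Lemmas \ref{Lminor} and \ref{Lexp} give
$\rk K\leq k$. By Lemma \ref{Lexp}(1), $\rk K$ is the dimension of the
span of the dilates of $F$.\medskip

\noindent\textit{Proof of (2).}
Suppose first that $(n,k)=(2,1)$. Then $K(u,v)=\sqrt{f(u^2)f(v^2)}$ for
$u,v\geq0$, and $|f(-t)|=f(t)$ whenever $t>0$ and $-t\in I$. So it
suffices to apply Step 2 below to $X\cap[0,\infty)$. The case $k=0$ is
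trivial. We may therefore assume $n\geq3$.\medskip

\noindent\textit{Step 1: $K$ is positive semidefinite of rank at most
$k$.}
Principal submatrices of order at most $n$ are positive semidefinite. Let
$r\leq k$ be the largest order of a nonsingular one among them, and form
$K'$ as in Lemma \ref{Lschur}. It suffices to prove $K'=0$. If
$r\leq n-2$, then the $2\times2$ principal submatrices of $K'$ are
positive semidefinite with zero diagonal, so $K'=0$.

Suppose $r=n-1$ and $K'\neq0$. The proof of Lemma \ref{Lschur} gives a
set $S$ of $n+1$ points whose principal submatrix $N$ is invertible. It
has exactly one negative eigenvalue, and $N^{-1}$ has zero diagonal. A
form of this signature has no totally isotropic plane, so no off-diagonal
entry of $N^{-1}$ is zero. By Jacobi's complementary minor formula, $K$
is positive definite on every set of $n-1$ points of $S$. Since
$|S|\geq4$, two nonzero points $x_1,x_2\in S$ have the same sign. We may
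take them to be positive.

We claim that for each $u\in X$ there is $s\in S$ with
\begin{equation}\label{Eangle}
K(u,x_1)^2K(s,s)-K(s,x_1)^2K(u,u)=0.
\end{equation}
It is enough to find $n-1$ points of $S$, including $x_1$, relative to
which $w(u)=\lambda w(s)$ for some $\lambda$. Indeed, we then have
$K(u,x_1)=\lambda K(s,x_1)$ and $K(u,u)=\lambda^2K(s,s)$. If the vector
$N^{-1}(K(x,u))_{x\in S}$ is supported at $x_1$, take $s=x_1$. Otherwise
it is nonzero at some $z\neq x_1$. Choose $y\in S\setminus\{x_1,z\}$, and
form $w$ and $K'$ relative to $S\setminus\{y,z\}$. The coordinate at $z$
equals $K'(y,u)/K'(y,z)$, so $K'(y,u)\neq0$. By \eqref{Ealt}, for all
$i$,
\[
-2w_i(y)w_i(u)=(M^{-1})_{ii}K'(y,u),\qquad
-2w_i(y)w_i(z)=(M^{-1})_{ii}K'(y,z)\neq0.
\]
Thus $w(u)$ is a multiple of $w(z)$, and the claim holds.

For $u>0$, the left side of \eqref{Eangle} is the restriction of a
dilation-finite function of $u$. By Lemma \ref{Lexp}, a single $s$ works
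for all positive $u\in X$. Taking $u=x_1$ and then $u=x_2$ shows that $K$
is singular on $\{x_1,x_2\}$. This is impossible, as $n-1\geq2$.\medskip

\noindent\textit{Step 2: Diagonalization.}
Write $K(u,v)=\ip{\Phi(u)}{\Phi(v)}$, where $\Phi(X)$ spans $\R^r$ and
$r\leq k$. Let $\lambda$ range over the numbers in $[-1,1]$ with
$\lambda X\subset X$. Since $K(\lambda u,v)=K(u,\lambda v)$, the rule
$\Phi(u)\mapsto\Phi(\lambda u)$ defines commuting symmetric operators on
$\R^r$. In a common orthonormal eigenbasis,
$\Phi_i(\lambda u)=\chi_i(\lambda)\Phi_i(u)$ with $\chi_i$
multiplicative. If $\chi_i(\lambda)=0$ for some $\lambda\neq0$, then
$\chi_i(|\lambda|^{2/j})=0$ for all $j\geq1$, which would force
$\Phi_i=0$. So $\chi_i$ extends to a multiplicative function on $\R$, and
$\Phi_i=b_i\chi_i$ on $X$ for a constant $b_i$. Hence
$f=\sum_ib_i^2\chi_i$.
\end{proof}

\section{Rank constraints without regularity II:\\ Special matrices of
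rank $2$}\label{Stwo}

The test matrices $a\one+uu^T$ go back to \cite{Horn}, and they are
central to \cite{GKR}. We show that they determine the form of $f$ on
$(0,R)$. The eigenvalue argument in Step 2 below is used by Almira and Hu
\cite{AH} for spaces invariant under translations and dilations. The
appearance of a ring homomorphism is familiar from the theory of abstract
homomorphisms of algebraic groups \cite{BT}.

\begin{theorem}[Special rank $2$, arbitrary functions]\label{Tspecial}
Let $n\geq1$ and $f:(0,R)\to\R$. Suppose $f[uu^T]$ is singular for all
$u\in(0,\sqrt R)^n$. Suppose also that for each sufficiently small $a>0$
there is $\varepsilon>0$ such that $f[a\one+uu^T]$ is singular for all
$u\in(0,\varepsilon)^n$. Then $f$ is the restriction of a twisted
polynomial.
\end{theorem}

\begin{proof}
Assume $f\neq0$. Let $F$ be the extension given by Proposition
\ref{Phankel}, and let $W$ be the span of its dilates.\medskip

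\noindent\textit{Step 1: An invariant space.}
For small $a$, Proposition \ref{Phankel} shows that $F(a+at)$ agrees with
a dilation-finite function for small $t>0$. The corresponding dilates
$D_aF$ span $W$. So there are $\kappa>0$ and a linear map
$w\mapsto\widehat w$ from $W$ to the dilation-finite functions such that
\[
w(1+t)=\widehat w(t)\qquad(0<t<\kappa).
\]
Let $V$ be the span of all dilates of all the $\widehat w$. It is nonzero
and finite-dimensional.

We claim that $\tau_sV\subset V$ for $s>0$. Given $T>0$, the space $V$ is
spanned by the functions $v=D_\lambda\widehat w$ with
$\lambda(s+T)<\kappa$. For such $v$, put $a:=1+\lambda s$. Then
\[
v(s+t)=w(a+\lambda t)=\widehat{D_aw}(\lambda t/a)\qquad(0<t<T).
\]
Hence for every $v\in V$, the function $\tau_sv$ agrees on $(0,T)$ with
an element of $V$. By Lemma \ref{Lexp}(1), this element does not depend
on $T$. This proves the claim. The same lemma shows that $\tau_s$ is
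injective on $V$.\medskip

\noindent\textit{Step 2: Translations are unipotent.}
On $V$ we have $\tau_{\lambda s}=D_\lambda^{-1}\tau_sD_\lambda$. So
$\tau_s$ is similar to $\tau_s^j$ for every $j\geq1$. Its spectrum is
thus a finite subset of $\C\setminus\{0\}$ that each map
$\zeta\mapsto\zeta^j$ sends onto itself. It consists of roots of unity.
Taking $j$ to be a multiple of their orders shows that it is
$\{1\}$.\medskip

\noindent\textit{Step 3: The homomorphism.}
The operators $L(s):=\log\tau_s$ are nilpotent, they commute, and they
are additive in $s>0$. Extend $L$ additively to $\R$. Let $\mathcal M$ be
the real span of the identity function and the matrix entries of $L$.
This is a finite-dimensional space of additive functions. Since
$L(\lambda s)=D_\lambda^{-1}L(s)D_\lambda$ for $\lambda>0$ and $L$ is
odd, the formula
\[
(\varphi(t)\mu)(s):=\mu(ts)\qquad(t\in\R,\ \mu\in\mathcal M)
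\]
defines a map $\varphi:\R\to\operatorname{End}(\mathcal M)$. It is a
unital ring homomorphism, and each $\mu(t)=(\varphi(t)\mu)(1)$ is a
linear function of $\varphi(t)$.

Put $\beta:=\kappa/2$. For $1+\beta<t<1+\kappa$,
\[
F(t)=(\tau_{t-1-\beta}\widehat F)(\beta)
=\bigl(\exp(L(t)-L(1+\beta))\widehat F\bigr)(\beta).
\]
The exponential series has at most $\dim V$ nonzero terms, so the right
side is a twisted polynomial $g=P\circ\varphi$. The identity
$g(\lambda t)=P(\varphi(\lambda)\varphi(t))$ shows that $g$ is
dilation-finite on $(0,\infty)$. By Lemma \ref{Lexp}(1), $F=g$ there.
\end{proof}

\section{Rank constraints without regularity III:\\ Matrices of higher
rank}\label{Shigher}

It remains to determine $f$ at the origin and on the negative axis. For
$n,l\geq1$, we say that $f$ is \emph{$(n,l)$-singular} if $\det f[A]=0$
for all $A\in\bp_n^l(I)$. As in \cite[Proposition 3.6]{GKR}, bordering by
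zeros gives
\begin{equation}\label{Eborder}
\det f[A\oplus0]=f(0)\det\,(f-f(0))[A].
\end{equation}
So if $f$ is $(n,l)$-singular and $f(0)\neq0$, then $n\geq2$ and $f-f(0)$
is $(n-1,l)$-singular. We write $\ee(\theta):=(\cos\theta,\sin\theta)$.

\subsection{The value at the origin}

\begin{proposition}\label{Pzero}
Let $I=[0,R)$ and $f=g+d\,\delta_0$, where $g$ is a twisted polynomial
and $d\neq0$. Put $r:=\rho_2(g+d)+3$.
\begin{enumerate}
\item $\rk f[A]\leq r$ for all $n$ and all $A\in\bp_n^2(I)$.
\item $f$ is not $(s,2)$-singular for any $1\leq s\leq r$.
\item $f$ is not $(s,3)$-singular for any $s\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Plane vectors with pairwise nonnegative inner products can be rotated
into the closed first quadrant. There,
\[
\delta_0(\ip xy)=(1-\sgn x_1\sgn y_1)(1-\sgn x_2\sgn y_2),
\]
which is $1$ plus a kernel of rank at most $3$. This proves (1).

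Subtracting a constant from $f$ lowers $r$ by at most one. So by
\eqref{Eborder}, we may assume in (2) and (3) that $f(0)=0$. Then
$\gamma:=g(0)=-d\neq0$. In each configuration below, $q$ is a small
positive rational. The zero pattern of the Gram matrix $A$ does not
depend on $q$, so $f[A]$ is a polynomial in $q$. It suffices to show that
the value of this polynomial at $q=0$ is nonsingular.

For (2) with $s\leq3$, use the first $s$ of the vectors $(q,0)$, $(0,q)$,
$(q,q)$. We obtain the leading principal submatrices of
\[
C:=\gamma\begin{pmatrix}1&0&1\\0&1&1\\1&1&1\end{pmatrix},
\]
and these are nonsingular. For $s=3+j\leq r$, adjoin short vectors
$x_1,\dots,x_j$ in the open first quadrant such that
$C':=(g-\gamma)[G(x_1,\dots,x_j)]$ is nonsingular. They exist by Lemma
\ref{Lqpoly}(2). At $q=0$, subtracting the third row and column from the
later ones gives $C\oplus C'$.

For (3), let $m:=\lfloor s/2\rfloor$, and choose distinct
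$\alpha_1,\dots,\alpha_m\in[0,\pi)$. Use the vectors
$q(1,\pm\ee(\alpha_i))\in\R^3$, together with $(q,0,0)$ if $s$ is odd. We
obtain $\gamma(\one-Z)$, where $Z$ is the adjacency matrix of a graph
with $m$ disjoint edges. The determinant of $\one-Z$ is $(-1)^m(1-2m)$
for even $s$, and $(-1)^m$ for odd $s$.
\end{proof}

\subsection{The negative axis}\label{Sneg}

In this subsection we make the following standing assumption:
$I=(-R,R)$ and $f=g+h$, where $g$ is a twisted polynomial and $h$
vanishes on $(0,R)$ but not on all of $I$. It is unaffected by
subtracting a constant from $f$ and $g$. Put
\[
c^*:=\sup\{t:h(t)\neq0\}\in(-R,0].
\]
Let $\D\subset\R^2$ be the open disc of radius $\sqrt R$ about the
origin. For a square matrix $B$, put
$E_B:=\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$. If
$B$ is invertible, then the matrix determinant lemma gives
\begin{equation}\label{Edet}
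\det(\one+E_B)=\det E_B\cdot\Bigl(1+2\sum_{i,j}(B^{-1})_{ij}\Bigr).
\end{equation}
Nothing is known about $h$ to the left of $c^*$. We therefore use
configurations in which $h$ enters through a triangular matrix.

\begin{definition}
A \emph{ladder} of length $m$ consists of vectors $y_1,\dots,y_m\in\D$ in
the open first quadrant and $z_1,\dots,z_m\in\D$ in the open second
quadrant, such that
\[
h(\ip{y_i}{z_i})\neq0\ \text{ for all }i,\qquad
\ip{y_i}{z_j}>c^*\ \text{ for }j<i.
\]
Its matrix $B:=(h(\ip{y_i}{z_j}))$ is upper triangular and invertible. We
denote the leading $j\times j$ submatrix of $B$ by $B_j$.
\end{definition}

\begin{lemma}\label{Lladder}
Fix $m\geq1$ and $r>0$ with $|c^*|<r^2<R$. There is $\varepsilon>0$ such
that for all $c_1,\dots,c_m\in(c^*-\varepsilon,c^*]$ with $h(c_i)\neq0$,
there is a ladder of vectors of norm $r$ with $\ip{y_i}{z_i}=c_i$.
Moreover, the $i$th row of its matrix depends only on $c_i$.
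\end{lemma}

\begin{proof}
Define $\theta\in[\pi/2,\pi)$ by $r^2\cos\theta=c^*$, and fix
$0<\alpha_1<\dots<\alpha_m<\pi-\theta$. Put
$z_i:=r\ee(\alpha_i+\theta)$ and $y_i:=r\ee(\alpha_i-\eta_i)$, where
$\eta_i\geq0$ is the small solution of $r^2\cos(\theta+\eta_i)=c_i$. For
small $\varepsilon$ these vectors lie in the required quadrants. For
$j<i$, the angle between $y_i$ and $z_j$ is
$\theta+\eta_i-(\alpha_i-\alpha_j)\in(0,\theta)$.
\end{proof}

\begin{proposition}\label{Ppeel}
Suppose $f$ is $(n,2)$-singular. If $n$ is odd, then $g=0$. If $n$ is
even, then $g$ is a nonzero constant.
\end{proposition}

\begin{proof}
Write $n=s+2m$ with $s\in\{1,2\}$. Given a ladder of length $m$ and
arbitrary $x_1,\dots,x_s\in\R^2$, define
\[
N_j:=g[G(x_1,\dots,x_s,y_1,\dots,y_j,z_1,\dots,z_j)]
+(0_{s\times s}\oplus E_{B_j}),\qquad0\leq j\leq m.
\]
We show by downward induction on $j$ that $\det N_j=0$ for all ladders
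and all $x_i$. Lemma \ref{Lqpoly}(1) is used throughout.

If the $x_i$ are near a point of $\D$ on the positive vertical axis, then
they have positive inner products with each other and with all vectors of
the ladder. So $N_m$ is the image under $f[-]$ of a matrix in
$\bp_n^2(I)$, and $\det N_m=0$. This identity extends to all $x_i$.

Assume the assertion for some $j\geq1$. Fix a ladder, and put
$c:=\ip{y_j}{z_j}$ and $\ell:=\{y:\ip y{z_j}=c\}$. Moving $y_j$ slightly
along $\ell$ gives another ladder with the same matrix $B_j$, since the
last row of $B_j$ is $(0,\dots,0,h(c))$. With $B_j$ held fixed,
$\det N_j$ is a $\Q$-polynomial function of $y_j\in\ell$. It therefore
vanishes on all of $\ell$. If $x_1\in\ell$, we may substitute $y_j=x_1$.
Subtracting the row and column of $x_1$ from those of $y_j$ then gives
\[
0=-h(c)^2\det N_{j-1}.
\]
Now rotate the pair $y_j,z_j$ through small angles. This again gives
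ladders, and it does not change $N_{j-1}$. The corresponding lines $\ell$
cover a nonempty open set. Hence $\det N_{j-1}=0$ for all $x_1$, and the
induction is complete.

Take $j=0$. If $s=1$, then $g(\ip xx)=0$ for all $x$, so $g=0$. If $s=2$,
then vectors of equal norm give $g(t)^2=g(t')^2$ for $|t'|\leq t$. So
$g^2$ is constant, and hence so is $g$. This constant is nonzero, for
otherwise a ladder of length $n/2$ would yield the nonsingular matrix
$E_B$.
\end{proof}

\begin{lemma}\label{Leven}
If $n$ is even and $f$ is $(n,2)$-singular, then $f(0)\neq0$.
\end{lemma}

\begin{proof}
By Proposition \ref{Ppeel}, we may rescale so that $g=1$. Suppose
$f(0)=0$, so that $h(0)=-1$ and $c^*=0$. It suffices to find a ladder of
length $m:=n/2$ with $\det(\one+E_B)\neq0$.

Suppose first that $h$ is integer-valued near $0$. Apply Lemma
\ref{Lladder} with $r$ small and all $c_i=0$. Then $B$ is a triangular
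integer matrix with diagonal entries $-1$, so $B^{-1}$ is an integer
matrix. The last factor in \eqref{Edet} is odd, and hence nonzero.

Otherwise, fix $r$ and $\varepsilon$ as in Lemma \ref{Lladder}, and
choose $c\in(-\varepsilon,0)$ with $h(c)\notin\Z$. Put $\Delta_0:=1$ and
$\Delta_j:=\det(\one+E_{B_j})$. We choose $c_j\in\{0,c\}$ successively so
that $\Delta_j\neq0$. Once $c_1,\dots,c_{j-1}$ are fixed, $\Delta_j$ is a
quadratic polynomial in the entry $h(c_j)$, with leading coefficient
$-\Delta_{j-1}\neq0$. This polynomial vanishes at $0$, because $E_{B_j}$
then has corank two and $\one$ has rank one. So it cannot vanish at both
$-1$ and $h(c)$.
\end{proof}

We can now settle the odd and the even dimensions in turn.

\begin{proposition}\label{Podd}
Let $n\geq3$ be odd, and let $f$ be $(n,2)$-singular. Then $R<\infty$,
and $f$ vanishes on $(-R\cos(\pi/n),R)$.
\end{proposition}

\begin{proof}
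By Proposition \ref{Ppeel}, $f=h$. If $f(0)\neq0$, then $f-f(0)$ is
$(n-1,2)$-singular and vanishes at $0$, contrary to Lemma \ref{Leven}.
Thus $f=0$ on $[0,R)$. We must show that $c^*\leq-R\cos(\pi/n)$.

Suppose $-R\cos(\pi/n)<c^*<0$. Choose $c$ close to $c^*$ with
$f(c)\neq0$. Take the vertices of a regular $n$-gon centered at $0$,
whose radius $r$ satisfies $r^2\cos(\pi/n)=-c$. They lie in $\D$. Their
inner products are the numbers $c\cos(j\pi/n)/\cos(\pi/n)$ with $j$ odd
and $1\leq j\leq n$, and these exceed $c^*$ when $j\geq3$. So $f[-]$
sends their Gram matrix to $f(c)$ times the adjacency matrix of an
$n$-cycle. The determinant is $2f(c)^n\neq0$, a contradiction.

It remains to exclude $c^*=0$. Assume $c^*=0$, and write
$n=2m+3$.\medskip

\noindent\textit{Step 1: A functional equation.}
Let $y_1,\dots,y_m\in\D$ lie in the closed first quadrant, and let
$z_1,\dots,z_m\in\D$ lie in the closed second quadrant. Suppose
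$B:=(f(\ip{y_i}{z_j}))$ is invertible. Let $y=(s,-\sigma)$ and
$z=(-s',-\sigma')$ lie in $\D$, with $s,s',\sigma,\sigma'>0$. Assume that
$\ip y{y_i}\geq0$ and $\ip z{z_i}\geq0$ for all $i$, and that
\begin{equation}\label{Exi}
f(-\xi\sigma)f(-\xi\sigma')\neq0\quad\text{for some }\xi\in(0,\sqrt R).
\end{equation}
We claim that
\begin{equation}\label{Efe}
f(\ip yz)=\sum_{i,j=1}^mf(\ip y{z_j})\,(B^{-1})_{ji}\,f(\ip{y_i}z).
\end{equation}
If not, the matrix $\widehat B$ obtained from $B$ by adjoining a row for
$y$ and a column for $z$ is invertible. Apply $f$ to the Gram matrix of
these $2m+2$ vectors and $(0,\xi)$. The result is $E_{\widehat B}$,
bordered by a row and column whose only nonzero entries are
$f(-\xi\sigma)$ and $f(-\xi\sigma')$, in the positions of $y$ and $z$.
Its determinant is
\[
-2f(-\xi\sigma)f(-\xi\sigma')\,\det E_{\widehat B}\,
\frac{\det B}{\det\widehat B}\neq0.
\]
This contradiction proves \eqref{Efe}.\medskip

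\noindent\textit{Step 2: $f$ is a twisted polynomial on $(-R,0)$.}
Put $F(t):=f(-t)$ on $(0,R)$. Suppose the kernel $F(uv)$ on $(0,\sqrt R)$
has rank at least $m$. Then in Step 1 we can take all $y_i,z_i$ on the
horizontal axis. Fix $s=s'$ with $2s^2<R$, and let $\sigma=\sigma'$ range
over $(0,s]$. Condition \eqref{Exi} holds because $c^*=0$ and $f(0)=0$.
The right side of \eqref{Efe} does not depend on $\sigma$, so
$f(\sigma^2-s^2)=f(0)=0$. This contradicts $c^*=0$.

So the rank is less than $m$. By Proposition \ref{Phankel}, $F$ extends
to a nonzero dilation-finite function. Lemma \ref{Lexp} now shows that
\eqref{Exi} holds for all $\sigma,\sigma'\in(0,\sqrt R)$. Apply Step 1 to
a ladder of length $m$. There is $\kappa\in(0,1)$ such that \eqref{Efe}
holds for all $y,z\in\D$ with $0<\sigma<\kappa s$ and
$0<\sigma'<\kappa s'$. For any small $a>0$, choose such $y,z$ with
$\ip yz=-a$. Since $a\neq0$, there are $p\perp z$ and $p'\perp y$ with
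$\ip p{p'}=-1$. Then
\[
\ip{y+up}{z+vp'}=-(a+uv).
\]
By \eqref{Efe}, the kernel $F(a+uv)$ has rank at most $m$ for small
$u,v>0$. Theorem \ref{Tspecial} therefore applies to $F$. Hence
$f=\tilde g$ on $(-R,0)$ for some nonzero twisted polynomial
$\tilde g$.\medskip

\noindent\textit{Step 3: The contradiction.}
Take any $n$ vectors in $\D$ whose Gram matrix has no zero entry. Let $Z$
be the $0$--$1$ matrix that marks its negative entries. For all nearby
$n$-tuples $x$ we have $f[G(x)]=Z\circ\tilde g[G(x)]$. By Lemma
\ref{Lqpoly}(1), with $Z$ held fixed,
\begin{equation}\label{Emask}
\det(Z\circ\tilde g[G(x)])=0\qquad\text{for all }x\in(\R^2)^n.
\end{equation}

If $\tilde g(0)\neq0$, then $x=0$ gives $\det Z=0$. But for a regular
$n$-gon, $Z$ is a circulant with $b$ consecutive ones in each row, where
$b$ is one of $(n\pm1)/2$. Since $b$ is coprime to $n$, the polynomial
$1+\zeta+\dots+\zeta^{b-1}$ vanishes at no $n$th root of unity. So this
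$Z$ is nonsingular.

If $\tilde g(0)=0$, start with three vectors at mutual angles $2\pi/3$,
together with a ladder of length $m$. Perturb them slightly so that no
inner product is zero. The two corresponding diagonal blocks of $Z$ are
$\one-\Id_3$ and $E_C$, where $C$ is unitriangular. Choose $\lambda$ with
$\tilde g(\lambda^2)\neq0$. In \eqref{Emask}, substitute $(\lambda,0)$
for the first three vectors and $(0,\lambda)$ for the others. The matrix
becomes $\tilde g(\lambda^2)((\one-\Id_3)\oplus E_C)$, which is
nonsingular. Both cases are impossible.
\end{proof}

\begin{proposition}\label{Peven}
Let $n$ be even, and let $f$ be $(n,2)$-singular. Then $n=2$, $f$ is a
nonzero constant on $[0,R)$, and $|f|$ is constant on $I$.
\end{proposition}

\begin{proof}
We may assume $g=1$. By Lemma \ref{Leven} and \eqref{Eborder}, $f-f(0)$
is $(n-1,2)$-singular. Proposition \ref{Ppeel} then gives $f(0)=1$. If
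$n=2$, the matrix $\left(\begin{smallmatrix}|t|&t\\t&|t|
\end{smallmatrix}\right)$ shows that $f(t)^2=1$ on $I$.

Suppose $n=2m\geq4$. Proposition \ref{Podd}, applied to $f-1$, gives
$c^*<0$. Fix $\omega>0$ with $2m\omega<\pi/2$ and
$|c^*|<R\cos^2\omega$. Then choose $c$ sufficiently close to $c^*$, with
$d:=h(c)\neq0$. Put
\[
y_j:=\sqrt{|c|}\,\ee(2j\omega),\quad z_j:=-y_j\quad(1\leq j\leq m),
\qquad y_1':=\frac{\sqrt{|c|}}{\cos\omega}\,\ee(3\omega).
\]
These vectors lie in $\D$. We have $\ip{y_j}{z_j}=c$ and
$\ip{y_1'}{z_1}=\ip{y_1'}{z_2}=c$, while all other inner products exceed
$c^*$. So $f[-]$ sends the Gram matrix of the $y_j$ and $z_j$ to
$\one+E_B$ with $B=d\Id_m$. By \eqref{Edet}, $1+2m/d=0$. Replacing $y_1$
by $y_1'$ changes only the $(1,2)$ entry of $B$, from $0$ to $d$. Now
\eqref{Edet} gives $1+2(m-1)/d=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{TB}}

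\begin{proof}
We begin with sufficiency. Cases (1) and (4) are immediate, and case (2)
is Proposition \ref{Pzero}(1). In case (3), let
$A=G(x_1,\dots,x_n)\in\bp_n^l(I)$. If $f(a_{ij})\neq0$, then
$a_{ij}\leq-R\cos(\pi/n)$. Since $\|x_i\|\|x_j\|<R$, the angle between
$x_i$ and $-x_j$ is then less than $\pi/n$. As $n$ is odd, a nonzero term
of $\det f[A]$ would contain a cycle $(i_1\,\dots\,i_p)$ of odd length
$p\leq n$. The sequence $x_{i_1},-x_{i_2},x_{i_3},\dots,x_{i_p},-x_{i_1}$
would join opposite vectors with total angle less than $p\pi/n\leq\pi$.
This is impossible, so $\det f[A]=0$.

Conversely, suppose $f[-]:\bp_n^l(I)\to\br_n^k$. If $k=0$ then $f=0$, so
let $k\geq1$. Repeating vectors in a Gram matrix shows that $f$ is
$(s,l)$-singular for $k<s\leq n$. By Theorem \ref{Tspecial}, $f$ agrees
on $(0,R)$ with a twisted polynomial $g$. Lemma \ref{Lqpoly}(2), applied
to short vectors in the open positive orthant, gives $\rho_l(g)\leq k$.
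If $f=g$ on $I$, then (1) holds.

Suppose $f\neq g$ on $I$. If $I=[0,R)$, then Proposition \ref{Pzero} with
$s=k+1$ gives (2). If $I=(-R,R)$, then Subsection \ref{Sneg} applies to
every $s$ with $k<s\leq n$. Either $s$ is odd and $g=0$, or $s=2$ and
$g\neq0$. Two consecutive values of $s$ therefore cannot occur, so
$k=n-1$. Propositions \ref{Podd} and \ref{Peven} now give (3) or (4).
\end{proof}

\section{Automatic regularity and preserving positivity}\label{Spos}

Theorem \ref{TC} rests on two criteria for a twisted polynomial to be an
ordinary one. The first is a case of a classical regularity theorem for
polynomial functions; see \cite[Chapter 15]{Kuczma}.

\begin{lemma}\label{Lbounded}
A twisted polynomial $g=P\circ\varphi$ that is bounded on a set $E$ of
positive Lebesgue measure is an ordinary polynomial.
\end{lemma}

\begin{proof}
On each rational line, $g$ is a polynomial of degree at most $N:=\deg P$.
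By the Lebesgue density theorem, there is a bounded open interval $J$
such that each $x\in J$ admits $v$ with $x+v,\dots,x+(N+1)v\in E$.
Differences of $g$ of order $N+1$ vanish, so $g$ is bounded on $J$.

After subtracting an ordinary polynomial of degree at most $N$, we may
assume $g=0$ on $\Q$. Fix an irrational $x\in J$, and let $r\in\Q$ tend
to $x$. The polynomials $q\mapsto g(r+q(x-r))$ have degree at most $N$
and vanish at $0$. They are uniformly bounded on intervals
$|q|\leq c/|x-r|$, for a fixed $c>0$. Their value $g(x)$ at $q=1$ is
therefore $O(|x-r|)$. So $g=0$ on $J$, and hence on $\R$.
\end{proof}

\begin{lemma}\label{L2l}
Let $l\geq2$. A twisted polynomial $g=P\circ\varphi$ with $\rho_l(g)<2l$
is an ordinary polynomial.
\end{lemma}

\begin{proof}
Each term of \eqref{Ecoeff} has the same multidegree $\mathbf m$ in
$(a_1,\dots,a_l)$ as in $(b_1,\dots,b_l)$. So the coefficient matrix is
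block diagonal, with blocks indexed by $\mathbf m$. Let $P_j$ be a
nonzero homogeneous part of $P|_{\mathcal A}$, of degree $j\geq1$.
Setting all $a_i=a$ and all $b_i=1$ shows that every block with
$|\mathbf m|=j$ is nonzero. Hence $\binom{j+l-1}{l-1}<2l$, so either
$j=1$ or $j=l=2$. In the first case there are $l$ such blocks, of equal
rank. In the second there are three. Either way, each has rank one.

Let $H(t_1,\dots,t_j)$ be the symmetric multilinear form of $P_j$,
evaluated at $\varphi(t_1),\dots,\varphi(t_j)$. We have shown that the
kernel $H(s_1t_1,\dots,s_jt_j)$ on $\R^j$ has rank one. Thus
$c:=H(1,\dots,1)\neq0$, and $H/c$ is multiplicative. Setting all
variables but one equal to $1$ gives a unital ring endomorphism of $\R$,
which must be the identity. So $H=c\,t_1\cdots t_j$, and
$P_j(\varphi(t))=ct^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Part (1) follows from Remark \ref{Rder} and the two lemmas, applied to
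$g$ or to $g+d$. In part (2), sufficiency follows from \eqref{Emulti},
and it is clear in the exceptional case.

Conversely, suppose $f[-]:\bp_n^l(I)\to\bp_n^k$. The matrices
$\left(\begin{smallmatrix}t&s\\s&t\end{smallmatrix}\right)$ show that
$|f(s)|\leq f(t)$ whenever $s,t\in I$ and $|s|\leq t$. We go through the
cases of Theorem \ref{TB}. In case (3) this inequality forces $f=0$. In
case (4) it forces $f=0$ or $f(0)>0$.

In case (2) we have $n\geq4$. Apply $f$ to the Gram matrix of $(q,0)$,
$(0,q)$, $(q,q)$, and let $q\to0^+$ through the rationals. With
$\gamma:=g(0)$, the limit
\[
\begin{pmatrix}\gamma&\gamma+d&\gamma\\ \gamma+d&\gamma&\gamma\\
\gamma&\gamma&\gamma\end{pmatrix}
\]
is positive semidefinite. Its quadratic form vanishes at $(1,0,-1)^T$, so
this vector lies in its kernel. Thus $d=0$, and case (2) does not occur.

In case (1), $f$ is bounded near $0$, so it is an ordinary polynomial by
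Lemma \ref{Lbounded}. Write it as in \eqref{Ebinom}, with all $a_t\neq0$.
The $\rho_l(f)\leq k$ monomials in \eqref{Emulti} are linearly
independent on every nonempty open set. So there are $\rho_l(f)$ short
vectors in the open positive orthant at which their evaluation matrix is
invertible. If $A$ is the Gram matrix of these vectors, then $f[A]$ is
congruent to the diagonal matrix with entries
$a_t\binom{i_t}{\mathbf m}$. Hence all $a_t>0$.
\end{proof}

\end{document}
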